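\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fine}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On sheets of conjugacy classes and open Jordan classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Carnovale and Esposito, of the sheets of conjugacy classes in a connected reductive group. It rests on one observation: a Jordan class is open in the union of the conjugacy classes of its orbit dimension exactly when its unipotent datum is rigid. The proof uses no description of closures of Jordan classes, no theorem on induced classes and no classification of centralizers. It works in every characteristic.
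\end{abstract}

\section{Introduction}

When an algebraic group acts with infinitely many orbits, a first step towards a classification is to sort the orbits by dimension and to split each of the resulting sets into irreducible components. These components are the sheets of the action.

For a complex reductive Lie algebra the sheets were determined by Borho and Kraft \cite{BK} and Borho \cite{bo}. Each sheet has a dense decomposition class. The decomposition classes that occur are found by computing all closures in terms of Lusztig--Spaltenstein induction \cite{LS}.

Carnovale and Esposito \cite[Theorem 5.6]{CE} treated the conjugation action of a connected reductive group $G$ in good characteristic. They parametrized the sheets by $G$-orbits of triples $(M,C,\OO)$. Here $M$ is the connected centralizer of a semisimple element, $C$ is a component of $Z(M)$ with connected centralizer $M$, and $\OO$ is a rigid unipotent class of $M$. They also found the dimension of each sheet and decided which sheets contain unipotent or semisimple elements. Their proof follows Borho's plan. It extends induction to non-unipotent classes, computes the closure of every Jordan class, describes the resulting partial order and identifies its maximal elements. It relies on the dimension formula and the independence of the parabolic subgroup from \cite{LS}, and on structural results on centralizers such as those in \cite{MS}. The parametrization was extended to bad characteristic by Simion \cite{sim} along the same route; see the account in \cite[\S 2.1]{ACEbad}.

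The purpose of this paper is to prove the whole theorem (Theorem \ref{main}) without those steps. The union $G_{(n)}$ of the classes of dimension $n$ is a finite union of Jordan classes. To list its components it is therefore enough to know which Jordan classes have an interior point in $G_{(n)}$. This question is local, and near a point of the Jordan class it becomes a question about $[M,M]$. There it asks whether $\OO$ is open among the classes of its dimension, which is the definition of rigidity (Proposition \ref{open}). The parametrization and the statement on semisimple elements follow at once. The statements on unipotent elements come from two dimension estimates (Proposition \ref{unip}), and a parabolic subgroup appears only in the second. We do not obtain the finer description of closures given in \cite{CE}.

Passing to the centralizer of the semisimple part is an old idea, going back to Harish-Chandra and to Luna \cite{luna}. It is applied to closures of Jordan classes in \cite{ACE,amb}, where the description of these closures is taken as known. A comparison of the sheets of a Lie algebra through $x$ with those of the centralizer of $x_s$ through $x_n$ is in \cite[Proposition 3.7]{GTW}. Closest in spirit is the work of Bulois and Hivert \cite{BH}, who replace parabolic induction by an induction defined through slices in symmetric Lie algebras; see also \cite{CES}. Our contribution is to see that, for the classification of sheets, the openness of one map makes any study of closure relations unnecessary.

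\section{Notation}

Throughout, $G$ is a connected reductive group over an algebraically closed field $k$ of any characteristic. We fix a maximal torus $T$, with root system $\Phi$ and root subgroups $X_\alpha$. We write $g\cdot x=gxg^{-1}$, and $x=x_sx_u$ for the Jordan decomposition. The centralizer of $x$ in a subgroup $H$ is $H^x$, with identity component $H^{x\circ}$, and that of a subset $Y$ is $C_H(Y)$. By a Levi subgroup we mean a Levi factor of a parabolic subgroup or, equivalently, the centralizer of a torus.

For a connected group $H$ we put $H_{(n)}=\{x\in H~|~\dim H\cdot x=n\}$. This set is locally closed, and its closure consists of classes of dimension at most $n$. Its irreducible components are the {\em sheets} of $H$. They are $H$-stable.

Besides the basic structure theory of reductive groups, we use the following three facts.
\begin{enumerate}
\item[(A)] For $s\in T$ the group $G^{s\circ}$ is reductive, its roots are the $\alpha\in\Phi$ with $\alpha(s)=1$, and it is generated by $T$ and the corresponding $X_\alpha$. For every $x\in G$, both $x_s$ and $x_u$ lie in $G^{x_s\circ}$. See \cite[Propositions 2.3, 2.5]{DM}.
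\item[(B)] A connected reductive group has finitely many unipotent classes \cite{lu76}.
\item[(C)] If $P$ is parabolic and $R\subset G$ is closed and stable under conjugation by $P$, then $G\cdot R$ is closed and $\dim G\cdot R\leq\dim G/P+\dim R$. This holds because $G\cdot R$ is the image of $G\times^PR$ and $G/P$ is complete \cite[\S 2.13]{st}.
\end{enumerate}
From algebraic geometry we need the theorem on the dimension of fibres and the fact that flat morphisms are open. The latter covers surjective homomorphisms of algebraic groups, and morphisms of smooth varieties whose differential is everywhere surjective.

Finally, we embed $G$ in some $GL_N$ so that $T$ is diagonal. Let $\chi\colon G\to k^{N-1}\times k^*$ be given by the coefficients of the characteristic polynomial. It is constant on classes, $\chi(x)=\chi(x_s)$, and its restriction to $T$ is a finite morphism. Moreover, $\chi(x)=\chi(1)$ if and only if $x$ is unipotent.

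\section{Pseudo-Levi subgroups}

The subgroups $G^{s\circ}$, with $s$ semisimple, are called {\em pseudo-Levi subgroups}. Each has a conjugate containing $T$, and by (A) only finitely many contain $T$. If $M$ is one of the latter, with root system $\Phi_M$, then $Z(M)=\bigcap_{\alpha\in\Phi_M}\ker\alpha\subset T$.

\begin{lemma}\label{generic}
Let $C\subset T$ be closed and irreducible and let $M=C_G(C)^\circ$. Then $C^{reg}=\{c\in C~|~G^{c\circ}=M\}$ is open and dense in $C$. In particular, $M$ is a pseudo-Levi subgroup.
\end{lemma}
\pf Let $\Psi$ be the set of roots that are identically $1$ on $C$. The points $c\in C$ at which no other root takes the value $1$ form a dense open set. For such $c$, the group $G^{c\circ}$ centralizes $C$ by (A), so it equals $M$. For the remaining $c$ it has more roots.\fine

\begin{lemma}\label{levi}
Let $M$ be a pseudo-Levi subgroup with centre $Z$, and let $C$ be a coset of $Z^\circ$ in $Z$ with $C_G(C)^\circ=M$. Then $M$ is a Levi subgroup if and only if $C$ meets $Z(G)$.
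\end{lemma}
\pf If $C=Z^\circ z$ with $z\in Z(G)$, then $M=C_G(Z^\circ)$ is a Levi subgroup. Conversely, suppose that $\Phi_M$ is generated by a subset $I$ of a basis $\Delta$ of $\Phi$. The homomorphism $T\to(k^*)^\Delta$ given by the simple roots is onto and has kernel $Z(G)$. It maps $Z$ onto the connected group $(k^*)^{\Delta\setminus I}$, so it maps $Z^\circ$ onto this group too. Hence $Z=Z^\circ Z(G)$.\fine

For a pseudo-Levi subgroup $M$ we set
$$M^\bullet=\{x\in M~|~G^{x_s\circ}\subset M\}.$$

\begin{lemma}\label{local}
The set $M^\bullet$ is open in $M$, and
$$\dim G\cdot x=\dim G-\dim M+\dim M\cdot x\qquad\mbox{for }x\in M^\bullet.$$
If $V$ is open in $M^\bullet$, then $G\cdot V$ is open in $G$.
\end{lemma}
\pf We may assume $T\subset M$. Let ${\mathfrak g}$ and ${\mathfrak m}$ be the Lie algebras of $G$ and $M$. For $x\in M$ let $\delta(x)$ be the determinant of $\Ad(x^{-1})-1$ on ${\mathfrak g}/{\mathfrak m}$. It depends only on the $M$-class of $x_s$, and $\delta(t)=\prod_{\alpha\in\Phi\setminus\Phi_M}(\alpha(t)^{-1}-1)$ for $t\in T$. By (A), $M^\bullet$ is the open set where $\delta\neq0$.

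For $x\in M^\bullet$ we have $G^{x\circ}\subset G^{x_s\circ}\subset M$. So $\dim G^x=\dim M^x$, which is the dimension formula.

Consider the morphism $G\times M^\bullet\to G$, $(g,x)\mapsto g\cdot x$. After left translation by $x^{-1}$, its differential at $(1,x)$ has image $(\Ad(x^{-1})-1){\mathfrak g}+{\mathfrak m}$. This is ${\mathfrak g}$, because $\delta(x)\neq0$. By equivariance the differential is surjective everywhere, so the morphism is open.\fine

\section{Jordan classes}

By a {\em triple} we mean $\tau=(M,C,\OO)$, where $M$ is a pseudo-Levi subgroup, $C$ is a coset of $Z(M)^\circ$ in $Z(M)$ with $C_G(C)^\circ=M$, and $\OO$ is a unipotent class of $M$. The group $G$ acts on triples by simultaneous conjugation. We set
$$n(\tau)=\dim G-\dim M+\dim\OO,\qquad J(\tau)=G\cdot(C^{reg}\OO),\qquad S(\tau)=\overline{J(\tau)}\cap G_{(n(\tau))}.$$
The sets $J(\tau)$ are the {\em Jordan classes} of $G$.

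\begin{lemma}\label{jordan}
The Jordan classes form a finite partition of $G$, indexed by the $G$-orbits of triples. Each $J(\tau)$ is an irreducible constructible subset of $G_{(n(\tau))}$, of dimension $n(\tau)+\dim C$.
\end{lemma}
\pf By (A), an element $x$ with Jordan decomposition $su$ determines the triple
$$\tau(x)=(G^{s\circ},\,Z(G^{s\circ})^\circ s,\,G^{s\circ}\cdot u).$$
The map $x\mapsto\tau(x)$ is equivariant. Its fibre over $\tau$ is $C^{reg}\OO$, which is not empty by Lemma \ref{generic}. This gives the partition. It is finite by (B), since there are finitely many $M$ containing $T$ and each $Z(M)$ has finitely many components.

Let $n=n(\tau)$. As $C^{reg}\OO\subset M^\bullet$, Lemma \ref{local} gives $J(\tau)\subset G_{(n)}$. For fixed $u\in\OO$, the set $J(\tau)$ is the image of the irreducible variety $G\times C^{reg}$ under $(g,c)\mapsto g\cdot(cu)$. Since $\chi$ has finite fibres on $C$, the fibre of this map over $x\in J(\tau)$ is a finite union of cosets of $G^x$. It has dimension $\dim G-n$, so $\dim J(\tau)=n+\dim C$.\fine

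A unipotent class of a connected reductive group $M$ is a single class of $[M,M]$, because $M=Z(M)^\circ[M,M]$. We can therefore define rigidity as in \cite{CE}.

\begin{definition}
A class of a semisimple group is {\em rigid} if it is a sheet. A unipotent class of $M$ is rigid if it is rigid in $[M,M]$. A triple $(M,C,\OO)$ is rigid if $\OO$ is.
\end{definition}

In a semisimple group $D$, each class of dimension $d$ is closed in $D_{(d)}$, and it lies in every sheet that it meets. Hence {\em a class of dimension $d$ is rigid if and only if it is open in $D_{(d)}$}.

\begin{proposition}\label{open}
Let $\tau=(M,C,\OO)$ be a triple and let $n=n(\tau)$. The following are equivalent:
\begin{enumerate}
\item $\tau$ is rigid.
\item $J(\tau)$ is open in $G_{(n)}$.
\item $J(\tau)$ has an interior point in $G_{(n)}$.
\end{enumerate}
\end{proposition}
\pf Put $D=[M,M]$ and $d=\dim\OO$. Let $c\in C$ and $y\in D$ be such that $cy\in M^\bullet$. Since $M\cdot(cy)=c\,(D\cdot y)$, Lemma \ref{local} shows that
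\begin{equation}\label{level}
cy\in G_{(n)}\iff y\in D_{(d)}.
\end{equation}

Assume 1, so that $\OO=V\cap D_{(d)}$ with $V$ open in $D$. Multiplication $Z(M)^\circ\times D\to M$ is a surjective homomorphism, so $CV$ is open in $M$. By Lemma \ref{local}, $G\cdot(CV\cap M^\bullet)$ is open in $G$. By \eqref{level}, its intersection with $G_{(n)}$ is
$$G\cdot(C\OO\cap M^\bullet)=G\cdot(C^{reg}\OO)=J(\tau).$$
Thus 1 implies 2, and 2 clearly implies 3.

Assume 3. The interior of $J(\tau)$ in $G_{(n)}$ is $G$-stable, so it contains some $cu$ with $c\in C^{reg}$ and $u\in\OO$. We have $cu\in M^\bullet$. By \eqref{level} and continuity, $u$ has an open neighbourhood $V$ in $D_{(d)}$ with $cV\subset M^\bullet\cap J(\tau)$.

Let $y\in V$. The semisimple part of $cy$ is $cy_s$. Its connected centralizer is contained in $M$ because $cy\in M^\bullet$, and is conjugate to $M$ because $cy\in J(\tau)$. So it equals $M$, and $y_s$ lies in the finite group $Z(D)$. By (B), $V$ meets only finitely many classes of $D$, and each of them is closed in $D_{(d)}$. Deleting those different from $\OO$ leaves a neighbourhood of $u$ in $D_{(d)}$ that is contained in $\OO$. Hence $\OO$ is open in $D_{(d)}$, which is 1.\fine

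We turn to the unipotent elements in $S(\tau)$. The triple need not be rigid here.

\begin{proposition}\label{unip}
Let $\tau=(M,C,\OO)$ be a triple and let $z\in Z(G)$. There is a unipotent element $v$ with $zv\in S(\tau)$ if and only if $z\in C$. In this case $M$ is a Levi subgroup, and these elements $v$ form a single class. This class is dense in $G\cdot(\overline{\OO}U_P)$, for any parabolic subgroup $P=MU_P$ with Levi factor $M$ and unipotent radical $U_P$.
\end{proposition}
\pf Since $z^{-1}S(M,C,\OO)=S(M,z^{-1}C,\OO)$, we may assume $z=1$. We may also assume $T\subset M$. Write $J=J(\tau)$ and $n=n(\tau)$. The set $\chi(C)$ is closed and irreducible of dimension $\dim C$. It contains $\chi(J)$, so we have a morphism $\chi\colon\overline{J}\to\chi(C)$. Its fibre $F$ over $\chi(1)$ is the set of unipotent elements in $\overline{J}$. If $F\neq\emptyset$, then $C$ contains a unipotent element, that is, $1\in C$.

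Suppose from now on that $1\in C$. Then $\OO\subset C\OO\subset\overline{J}$, so $F\neq\emptyset$ and
$$\dim F\geq\dim J-\dim C=n.$$
By (B), $F$ is a finite union of classes, each of dimension at most $n$. So one of them has dimension $n$, and it lies in $S(\tau)$.

By Lemma \ref{levi}, $M$ is a Levi subgroup. Let $P=MU_P$ be as in the statement. The set $C\overline{\OO}$ is closed in $M$, being the image of a closed set under the isogeny $C\times[M,M]\to M$. Its preimage $C\overline{\OO}U_P$ under the projection $P\to M$ is closed and $P$-stable. So (C) gives $\overline{J}\subset G\cdot(C\overline{\OO}U_P)$. Projecting to $M$, we see that the unipotent elements of $C\overline{\OO}U_P$ lie in $\overline{\OO}U_P$. Hence $F$ is contained in the irreducible set $Y=G\cdot(\overline{\OO}U_P)$. By (C) again,
$$\dim Y\leq\dim G/P+\dim\OO+\dim U_P=n.$$
Every class of dimension $n$ in $F$ is therefore dense in $Y$, and there can be only one.\fine

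The dense class in $G\cdot(\overline{\OO}U_P)$ is, by definition, the induced class $\Ind_M^G(\OO)$ of \cite{LS}.

\section{Sheets}

We can now prove the classification, including all five assertions of \cite[Theorem 5.6]{CE}.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field.
\begin{enumerate}
\item[(1)] The map $\tau\mapsto S(\tau)$ induces a bijection from the $G$-orbits of rigid triples to the sheets of $G$.
\end{enumerate}
Let $S$ be the sheet of the rigid triple $(M,C,\OO)$, let $Z=Z(M)$ and let $u\in\OO$.
\begin{enumerate}
\item[(2)] $S$ contains an element $zv$, with $z\in Z(G)$ and $v$ unipotent, if and only if $M$ is a Levi subgroup. It contains a unipotent element if and only if $M$ is a Levi subgroup and $C=Z^\circ$.
\item[(3)] For all such $zv\in S$ the class of $v$ is the same, namely $\Ind_M^G(\OO)$.
\item[(4)] $S$ contains a semisimple element if and only if $\OO=\{1\}$. Each semisimple element of $G$ belongs to exactly one sheet.
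\item[(5)] $S\subset G_{(n)}$ with $n=\dim G-\dim M+\dim\OO$, and $\dim S=\dim G+\dim Z^\circ-\dim M^u$.
\end{enumerate}
\end{theorem}
\pf (1) Let $\tau$ be rigid. By Proposition \ref{open}, $J(\tau)$ is a non-empty irreducible open subset of $G_{(n(\tau))}$. So its closure $S(\tau)$ in $G_{(n(\tau))}$ is a sheet. If $\tau'$ is also rigid and $S(\tau)=S(\tau')$, then $J(\tau)$ and $J(\tau')$ are non-empty open subsets of the same irreducible set. They meet, so $\tau$ and $\tau'$ are conjugate.

Conversely, let $S$ be a component of $G_{(n)}$. By Lemma \ref{jordan}, $G_{(n)}$ is a finite union of closed irreducible subsets $S(\tau)$, so $S$ is one of them. The constructible set $J(\tau)$ is dense in $S$, so it contains a non-empty open subset of $S$. Removing the other components of $G_{(n)}$ from this subset leaves interior points of $J(\tau)$ in $G_{(n)}$. By Proposition \ref{open}, $\tau$ is rigid.

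\noindent(2), (3) By Proposition \ref{unip}, the central factors $z$ that occur are exactly the elements of $C\cap Z(G)$, and $v$ always lies in $\Ind_M^G(\OO)$. By Lemma \ref{levi}, $C\cap Z(G)$ is non-empty if and only if $M$ is a Levi subgroup. It contains $1$ if and only if $C=Z^\circ$.

\noindent(4) If $\OO=\{1\}$, then $S$ contains the semisimple elements of $C^{reg}$. Now let $s$ be any semisimple element. The unipotent class in $\tau(s)$ is $\{1\}$. This class is rigid, because for $D$ semisimple the set $D_{(0)}=Z(D)$ is finite. So $J(\tau(s))$ is an open neighbourhood of $s$ in $G_{(m)}$, where $m=\dim G\cdot s$. If a sheet $S(\tau)$ contains $s$, its dense subset $J(\tau)$ must meet this neighbourhood. Hence $\tau$ is conjugate to $\tau(s)$, which proves both assertions.

\noindent(5) This follows from Lemma \ref{jordan}, since $\dim\OO=\dim M-\dim M^u$.\fine

The proof is complete. The corollaries below, which were not used in it, connect the theorem with its other formulations. The first shows that one may equally define rigidity through induction.

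\begin{corollary}
A unipotent class $\OO$ of $G$ is rigid if and only if it is not induced from a proper Levi subgroup.
\end{corollary}
\pf Neither condition changes when $G$ is replaced by $[G,G]$, so let $G$ be semisimple. Put $n=\dim\OO$. Suppose $\OO=\Ind_L^G(\OO')$ with $L\neq G$. By Lemma \ref{generic}, $\tau=(L,Z(L)^\circ,\OO')$ is a triple, and $\OO\subset S(\tau)$ by Proposition \ref{unip}. The set $S(\tau)\subset G_{(n)}$ is irreducible of dimension $n+\dim Z(L)>n$, so $\OO$ is not a sheet.

Conversely, if $\OO$ is not a sheet, it lies in a sheet $S(L,C,\OO')$ of dimension greater than $n$. Then $\dim C>0$, so $L\neq G$. By Theorem \ref{main}, $L$ is a Levi subgroup and $\OO=\Ind_L^G(\OO')$.\fine

\begin{corollary}\label{rigid}
Let $G$ be semisimple and let $x$ have Jordan decomposition $su$. The class $G\cdot x$ is rigid if and only if $Z(G^{s\circ})$ is finite and $G^{s\circ}\cdot u$ is rigid.
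\end{corollary}
\pf Let $n=\dim G\cdot x$. The class is closed in $G_{(n)}$ and lies in the irreducible set $J=J(\tau(x))$. So it is open in $G_{(n)}$ if and only if $\dim J=n$ and $J$ is open in $G_{(n)}$. Apply Lemma \ref{jordan} and Proposition \ref{open}.\fine

\begin{corollary}\label{pairs}
The sheets of $G$ correspond bijectively to the $G$-orbits of pairs $(L,{\mathcal K})$, where $L$ is a Levi subgroup and ${\mathcal K}$ is a rigid class of $[L,L]$, taken up to multiplication by the finite group $Z(L)^\circ\cap[L,L]$.
\end{corollary}
\pf Given a rigid triple $(M,C,\OO)$, put $L=C_G(Z(M)^\circ)$, so that $Z(L)^\circ=Z(M)^\circ$. Then $C\cap[L,L]$ is a coset of $Z(L)^\circ\cap[L,L]$. For $s$ in this coset we have $L^{s\circ}=C_G(C)^\circ=M$, whence $[L,L]^{s\circ}=[M,M]$. By Corollary \ref{rigid}, the class ${\mathcal K}=[L,L]\cdot(s\OO)$ is rigid.

Conversely, let $[L,L]\cdot(su)$ be rigid, with $su$ a Jordan decomposition. Put $M=L^{s\circ}$ and $C=Z(L)^\circ s$, so that $C_G(C)^\circ=M$. By Corollary \ref{rigid}, $Z(M)^\circ=Z(L)^\circ$ and $M\cdot u$ is rigid. By Lemma \ref{generic}, $(M,C,M\cdot u)$ is then a rigid triple. The two constructions are mutually inverse on $G$-orbits.\fine

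\begin{remark}
{\rm Corollary \ref{pairs} is the parametrization in \cite[Theorem 5.8]{CE}, which should be read with this identification of classes. For instance, let $G=SL_3({\mathbb C})$ and $L\cong GL_2({\mathbb C})$. The two central classes of $[L,L]$ are rigid and not conjugate in $G$, but they give the same sheet.}
\end{remark}

\section{Acknowledgements}

Several of the auxiliary steps are borrowed. Jordan classes in a group are due to Lusztig \cite[\S 3]{lu84}, and their dimension is computed here as in \cite{CE}. Lemmas \ref{generic} and \ref{levi} are well known; compare \cite[Proposition 15]{MS} and \cite[Proposition 3.5]{CE}. The differential in Lemma \ref{local} is the one behind the slices of \cite{ACE,amb}. In Proposition \ref{unip}, the lower bound is in the spirit of the dimension argument by which Borho and Kraft \cite{BK} find a nilpotent orbit in each sheet. The closed set used for the upper bound comes from \cite{bo} and \cite[Proposition 4.8]{CE}.

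\end{document}
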